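# In-sample forecasting on arbitrary supports: identifiability is enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which forecasts can be learned from a multiplicative density that is observed on only a part of its domain. The observed region is any measurable set, the distributions of onset and delay are arbitrary, and a seasonal factor with finitely many levels is allowed. A forecast is proposed that re-pairs the observed onsets with the observed delays. It needs no bandwidth and no trimming, and on the run-off triangle it is a small modification of chain ladder. It is strongly consistent for every identified quantity. Its bias is known exactly, and it has the smallest variance among estimators with the same mean. It is asymptotically normal and efficient under one moment condition, which is also necessary for the reserve of a triangle. The theory covers every scheme of independent truncation, including double truncation. Maximum likelihood does not have these properties. In simple power-law examples the Efron–Petrosian estimator is inconsistent, while the new estimator is root-$n$ consistent and efficient.

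## 1. Introduction

An in-sample forecast uses the structure of a density to carry it from the region where data are recorded to a region where there are none. Let $X$ be the date of an accident or an infection, and let $Y$ be the delay until it is reported. The pair is recorded only if it falls in a known set $\mathcal I$. This set is a triangle when everything up to the present is on file. It is a band when only recent calendar years are used, and it can be much less regular. The quantity of main interest is the mass outside $\mathcal I$, which in insurance is the reserve of unreported claims.

The basic structure is independence of onset and delay. Its histogram version is the chain ladder method; see Martínez-Miranda et al. (2013) and Mammen, Martínez-Miranda and Nielsen (2015). Lee, Mammen, Nielsen and Park (2015) added a seasonal factor and went beyond the triangle. They proved limit theorems for backfitting estimators of the factors. Their density is smooth and bounded away from zero, their support satisfies several geometric conditions, and its short sections are removed before estimation. Later work, also based on smoothing, treats survival methods (Hiabu et al., 2016), operational time (Lee et al., 2017) and calendar effects (Mammen et al., 2021). It leaves a basic question open. If the structure determines a forecast, can the forecast be learned from the data?

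The same question arises for truncated data. Under one-sided truncation the answer is known, because the estimator of Lynden-Bell (1971) is an explicit product; see Woodroofe (1985), He and Yang (1998) and Stute and Wang (2008). Gill, Vardi and Wellner (1988) settled the case of finitely many sampling windows. For other regions the standard method is nonparametric maximum likelihood (Turnbull, 1976; Efron and Petrosian, 1999). Its theory under double truncation uses further regularity conditions (Shen, 2010; de Uña-Álvarez and Van Keilegom, 2021). We know of no result for general regions that assumes only identifiability.

This paper makes three contributions. First, we answer the question. One explicit estimator is strongly consistent for every identified forecast, on every measurable region and for all distributions of $X$ and $Y$. Second, we show that this estimator attains the semiparametric information bound under a single moment condition. No smoothness is required, and the backfitting operator need not have a bounded inverse. Third, we show that a new estimator is needed, since maximum likelihood can fail completely in an identified model with finite information.

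The method conditions on the two marginal samples. This device underlies permutation tests for truncated data; see Efron and Petrosian (1999), Diaconis, Graham and Holmes (2001) and Tenzer, Mandel and Zuk (2022). Taylor (2011) used sufficiency to study minimum variance properties of chain ladder. Averages over permutations were studied in entropic optimal transport by Harchaoui, Liu and Pal (2024). Our Lemma 1 is a version of their first-order expansion without their spectral gap and moment conditions. The new step here is to admit permutations that put exactly one pair outside the support. This turns a conditional expectation into an extrapolation. The use of a reverse supermartingale for the strong law follows Stute and Wang (1993).

In one respect the model is narrower than that of Lee et al. (2015). The seasonal factor has finitely many levels, as it does for monthly data, and a continuously varying factor is not covered.

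Section 2 presents the model and describes what is identified. Section 3 defines the forecast, and Section 4 gives its theory. Section 5 discusses computation and compares the forecast with maximum likelihood. Proofs are in the Appendix.

## 2. The model

Let $\mathcal X$ and $\mathcal Y$ be measurable spaces with $\sigma$-finite reference measures, and put $\mathcal Z=\mathcal X\times\mathcal Y$. We are given a measurable set $\mathcal I\subset\mathcal Z$ of positive measure and a measurable map $s:\mathcal Z\to\{1,\dots,L\}$, the season. The model is
$$
f(x,y)=f_1(x)f_2(y)f_3(s(x,y)),\qquad (x,y)\in\mathcal Z. \tag{2.1}
$$
Here $f_1$ and $f_2$ are unknown, strictly positive probability densities, with distributions $F$ and $G$. The unknown positive numbers $f_3(1),\dots,f_3(L)$ are scaled so that $f$ integrates to one over $\mathcal I$. Our method does not use the reference measures. They may therefore be $F$ and $G$ themselves, so every pair of distributions is covered.

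Let $\lambda$ be the finite measure with density $f$, and let $P$ be its restriction to $\mathcal I$. We observe independent pairs $Z_i=(X_i,Y_i)$, $1\le i\le n$, with law $P$. The targets are
$$
\theta(\varphi)=\int\varphi\,d\lambda,\qquad \varphi\in L^1(\lambda).
$$
The choice $\varphi=1_{\mathcal I^c}$ gives the reserve per observed claim. Double truncation is the case where $L=1$, $y$ is an interval and $\mathcal I=\{(x,y):x\in y\}$.

A *rearrangement* $\pi\mathbf z$ of $\mathbf z=(z_1,\dots,z_m)\in\mathcal Z^m$ is obtained by permuting the $x$-coordinates and, separately, the $y$-coordinates. There are $m!^2$ such maps $\pi$, and they preserve $(F\otimes G)^m$. Let $N(\mathbf z)\in\mathbb Z^L$ count the points of $\mathbf z$ in each season. A rearrangement is *balanced* if $N(\pi\mathbf z)=N(\mathbf z)$. Writing $e_l$ for the unit vectors, we assume throughout that the seasons can be compared:

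**(A1)** For each $l<L$ there is an $m$ such that, with positive probability, $(Z_1,\dots,Z_m)$ has a rearrangement in $\mathcal I^m$ that changes $N$ by $e_l-e_{l+1}$.

**Remark 1.** The condition is empty if $L=1$. Suppose that the reference measures are Lebesgue measure and that the seasons are consecutive intervals of $x+y$ modulo a period. Then (A1) follows from condition (A2) of Lee et al. (2015), which provides an interior point $(x,y)$ of $\mathcal I$ on the boundary between seasons $l$ and $l+1$. Take one observation near $(x-2\varepsilon,y-2\varepsilon)$ and one near $(x+\varepsilon,y+\varepsilon)$. Exchanging their delays puts both in season $l$.

We now describe the identified region. Put $I_2(x)=\{y:(x,y)\in\mathcal I\}$ and $I_1(y)=\{x:(x,y)\in\mathcal I\}$, and let
$$
A_0=\{x:G(I_2(x))=0\},\qquad B_0=\{y:F(I_1(y))=0\}.
$$
Consider the events that can be written, up to $P$-null sets, both as $\{X\in A\}$ and as $\{Y\in B\}$. They form a $\sigma$-field, which is shown in the Appendix to be purely atomic. Write its atoms as $\{X\in A_t\}=\{Y\in B_t\}$, $t\ge1$, where $(A_t)_{t\ge0}$ and $(B_t)_{t\ge0}$ are partitions of $\mathcal X$ and $\mathcal Y$. Define
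$$
C=\bigcup_{t\ge1}A_t\times B_t .
$$
Up to null sets, $C$ contains $\mathcal I$ and does not depend on $(f_1,f_2,f_3)$. We call $\mathcal I$ *connected* if $C=\mathcal Z$ a.e. For finite tables this is the classical notion; see Goodman (1968).

The theory is expressed in terms of the functions
$$
\kappa_k(z)=\Pr\{(z,Z_1,\dots,Z_k)\text{ has a balanced rearrangement in }\mathcal I^{k+1}\}. \tag{2.2}
$$
They increase with $k$, and $\kappa_0=1_{\mathcal I}$.

**Theorem 1.** *Assume model (2.1) and (A1).*

*(i) $C=\{z:\sup_k\kappa_k(z)>0\}$ up to a null set.*

*(ii) The law $P$ determines $\lambda$ on $C$.*

*(iii) If $\varphi\ge0$ is integrable and $\int_{C^c}\varphi\,d\lambda>0$, then there are parameter values with the same $P$ and arbitrarily large finite $\theta(\varphi)$.*

Thus, for $\varphi\ge0$, the target $\theta(\varphi)$ is identified if and only if $\varphi=0$ a.e. outside $C$.

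## 3. Methodology

Let $\Sigma_n$ be the set of permutations $\sigma$ for which the pairs $(X_i,Y_{\sigma(i)})$ have the same seasonal counts as the data. Our forecast is
$$
\hat\theta_n(\varphi)=\frac1n\,
\frac{\sum_{\sigma\in\Sigma_n}\sum_{i=1}^n\varphi(X_i,Y_{\sigma(i)})\prod_{j\ne i}1_{\mathcal I}(X_j,Y_{\sigma(j)})}
{\sum_{\sigma\in\Sigma_n}\prod_{j=1}^n1_{\mathcal I}(X_j,Y_{\sigma(j)})}. \tag{3.1}
$$
The denominator counts the pairings that could have been observed. It is at least one, so the forecast always exists. In the numerator one pair is free to leave $\mathcal I$.

We may write $\hat\theta_n(\varphi)=\int\varphi\,d\hat\lambda_n$ for a nonnegative measure $\hat\lambda_n$ on the points $(X_i,Y_j)$. Its restriction to $\mathcal I$ reproduces the empirical distributions of onset, delay and season. So it satisfies the marginal equations on which backfitting is based, although it need not be a product.

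If $L=1$, let $W$ be the matrix with entries $1_{\mathcal I}(X_i,Y_j)$, and let $W^{ij}$ be $W$ without row $i$ and column $j$. Then
$$
\hat\theta_n(\varphi)=\frac1n\sum_{i,j}\varphi(X_i,Y_j)\frac{\operatorname{per}W^{ij}}{\operatorname{per}W}, \tag{3.2}
$$
where per is the permanent. In this case we estimate $F$ by
$$
\hat F_n(E)=\hat\lambda_n(E\times B)/\hat\lambda_n(\mathcal X\times B), \tag{3.3}
$$
where $B$ is $\mathcal Y$ or any other fixed set with $G(B)>0$.

## 4. Theoretical properties

All results assume model (2.1) and (A1). With the convention $0/0=0$, put
$$
\|\varphi\|_k^2=\int\frac{\varphi^2}{\kappa_k}\,d\lambda,\qquad
c_k=\sqrt{k+1}\,\Big\{\sqrt{(k+1)!}+\sqrt{\lambda(\mathcal Z)}\Big\}.
$$
We begin with properties that hold at every sample size.

**Theorem 2.** *Let $\varphi\in L^1(\lambda)$ and $1\le k<n$.*

*(i) $E\hat\theta_n(\varphi)=\int\varphi\,\kappa_{n-1}\,d\lambda$, and $1-\kappa_{n-1}\le(1-\kappa_k)^{\lfloor(n-1)/k\rfloor}$.*

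*(ii) Let $\varphi$ be bounded, and let $T$ be a statistic with the same mean as $\hat\theta_n(\varphi)$ for all $(f_1,f_2,f_3)$. Then the risk of $\hat\theta_n(\varphi)$ is at most that of $T$ for every convex loss.*

*(iii) For every measurable $\varphi_0$,*
$$
E|\hat\theta_n(\varphi)-\theta(\varphi)|\le\frac{c_k\|\varphi_0\|_k}{\sqrt n}+2\int|\varphi-\varphi_0|\,d\lambda. \tag{4.1}
$$

Inequality (4.1) explains why no trimming is needed. A poorly observed part of the future contributes at most twice its own mass to the error. The bound may be minimized over $k$ and $\varphi_0$, although the estimator uses neither.

The next theorem is the main result.

**Theorem 3.** *For every $\varphi\in L^1(\lambda)$,*
$$
\hat\theta_n(\varphi)\longrightarrow\int_C\varphi\,d\lambda\qquad\text{almost surely and in }L^1 .
$$
*The almost sure convergence is uniform over any class with finite bracketing numbers in $L^1(\lambda)$. For $\varphi\ge0$, either $\hat\theta_n(\varphi)$ is strongly consistent at all parameter values with $\theta(\varphi)<\infty$, or no estimator is consistent at all of them.*

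In particular, under any connected scheme of double truncation the distribution function of (3.3) converges uniformly, almost surely.

We turn to the limit distribution. Let $\mathcal A$ be the space of functions $a(x,y)=u(x)+v(y)+w(s(x,y))$ on $\mathcal Z$ with bounded measurable components. Let $\mathcal H$ be its closure in $L^2(P)$. The submodels $\lambda_\varepsilon\propto e^{\varepsilon a}\lambda$ give the information bound
$$
V(\varphi)=\sup\Big\{\Big(\int\varphi a\,d\lambda\Big)^2: a\in\mathcal A,\ \int a\,dP=0,\ \int a^2dP\le1\Big\}.
$$
By the Riesz theorem, $V(\varphi)$ is finite if and only if some $\psi_\varphi\in\mathcal H$ solves the linear backfitting equations
$$
\int\psi_\varphi\,a\,dP=\int\varphi\,a\,d\lambda\qquad\text{for all }a\in\mathcal A. \tag{4.2}
$$
The solution is then unique, and $V(\varphi)=\operatorname{var}_P\psi_\varphi$. If $V(\varphi)=\infty$, the convolution theorem excludes regular root-$n$ estimators. An asymptotically linear estimator with influence function $\psi_\varphi-\theta(\varphi)$ is regular and efficient (van der Vaart, 1998, Section 25.3). We write $\mathbb G_ng=n^{-1/2}\sum_{i\le n}\{g(Z_i)-\int g\,dP\}$ and use the following condition.

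**(A2)** $\|\varphi\|_k<\infty$ for some $k\ge1$.

**Theorem 4.** *Under (A2), equation (4.2) has a solution, and*
$$
E\big|\sqrt n\{\hat\theta_n(\varphi)-\theta(\varphi)\}-\mathbb G_n\psi_\varphi\big|\to0. \tag{4.3}
$$
*Hence $\sqrt n\{\hat\theta_n(\varphi)-\theta(\varphi)\}$ converges in law to $N(0,V(\varphi))$, and the forecast is efficient. Furthermore, let $\Phi$ be a countable class whose bracketing numbers satisfy*
$$
\int_0^1\sqrt{\log N_{[\,]}(\varepsilon,\Phi,\|\cdot\|_k)}\,d\varepsilon<\infty,
$$
*with brackets whose endpoints have finite norm. Then $\sqrt n(\hat\theta_n-\theta)$ converges weakly in $\ell^\infty(\Phi)$ to a centered Gaussian process with covariance $\operatorname{cov}_P(\psi_\varphi,\psi_{\varphi'})$.*

The sets $\{\kappa_k\ge1/k\}$ increase to $C$. So on every support, all square integrable targets are estimated efficiently once a part of $C$ with arbitrarily small mass is left out. The next theorem verifies (A2) in concrete cases.

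**Theorem 5.** *In (i) and (iii), let $\mathcal X=\mathcal Y=(0,1)$ with Lebesgue measure.*

*(i) Let $\mathcal I$ be open and topologically connected, with both projections equal to $(0,1)$. Then $C=\mathcal Z$ a.e., and (A2) holds for every $\varphi\in L^2(\lambda)$ with compact support in $(0,1)^2$.*

*(ii) Let $\mathcal I$ be any connected support for which $G(I_2(x))$ and $F(I_1(y))$ are bounded away from zero. Then some $\kappa_k$ is bounded away from zero, and (A2) holds for every $\varphi\in L^2(\lambda)$.*

*(iii) Let $\mathcal I=\{x+y\le1\}$ and $\varphi=1_{\mathcal I^c}$. Then (A2) is equivalent to $V(\varphi)<\infty$, and both are equivalent to*
$$
\int\frac{F(dx)}{G(I_2(x))}+\int\frac{G(dy)}{F(I_1(y))}<\infty. \tag{4.4}
$$

The integrals in (4.4) are those of Woodroofe (1985).

**Remark 2.** Densities are obtained by smoothing $\hat\lambda_n$. In case (ii), let $L=1$, let $\mathcal X$ be an interval with Lebesgue measure, and let $f_1$ be bounded. For a bounded kernel $K$ with compact support, (4.1) gives
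$$
\int K_h(x-u)\,\hat F_n(du)=K_h*f_1(x)+O_p\big((nh)^{-1/2}\big).
$$
The one-dimensional rate therefore holds without any regularity of the boundary of $\mathcal I$.

## 5. Numerical properties

The results of this section are analytic; we report no simulations.

### 5.1. Computation

Let $L=1$ and $\mathcal I=\{x+y\le1\}$, and suppose that there are no ties. Put $R_j=\#\{i:Y_i\le Y_j\le1-X_i\}$. Assigning the delays to onsets in decreasing order shows that $\operatorname{per}W=\prod_jR_j$. Suppose that $X_i+Y_j>1$. Deleting row $i$ and column $j$ removes the factor $R_j$, and it replaces $R_l$ by $R_l+1$ exactly when $1-X_i<Y_l<Y_j$. The sum over $j$ in (3.2) then telescopes, and
$$
n\hat\theta_n(1_{\mathcal I^c})=\sum_{i=1}^n\Big\{\prod_{j:\,Y_j>1-X_i}\frac{R_j+1}{R_j}-1\Big\}.
$$
Chain ladder is the same expression with development factors $R_j/(R_j-1)$. The same shift by one appears in Stute and Wang (2008), who use it to handle empty risk sets. So (3.1) extends a familiar estimator from the triangle to all supports.

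For a general support and $L=1$, one can use the algorithm of Jerrum, Sinclair and Vigoda (2004). With probability at least $1-\delta$, it computes the permanent of a nonnegative matrix to relative error $\varepsilon$, in time polynomial in $n$, $1/\varepsilon$ and $\log(1/\delta)$. Taking $\varepsilon=1/n$ and $\delta=n^{-4}$ for each permanent in (3.2) preserves the strong law and the limit distribution. The degree of the polynomial is high, and we claim no polynomial bound for $L>1$.

### 5.2. Comparison with maximum likelihood

Consider interval sampling with a window of two periods. Let $L=1$, $\mathcal X=\mathcal Y=\{1,2,\dots\}$, and
$$
\mathcal I=\{y\le x\le y+1\},\qquad f_1(j)\propto j^{-\alpha},\qquad f_2(j)\propto j^{-\beta},\qquad \alpha,\beta>1. \tag{5.1}
$$
This support is connected. The Efron–Petrosian estimator maximizes $\ell_n(F)=\prod_iF\{X_i\}/F(I_1(Y_i))$. A maximizer need not exist or be unique (Xiao and Hudgens, 2019), so we allow any approximate one.

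**Theorem 6.** *Assume (5.1), and define $\hat F_n$ by (3.3) with $B=\{1\}$.*

*(i) Let $\tilde F_n$ be any estimator with $\ell_n(\tilde F_n)/\sup\ell_n\to1$ in probability. Then $\tilde F_n\{j\}\to0$ in probability for every $j$.*

*(ii) $\hat F_n\to F$ in total variation, almost surely.*

*(iii) If $\alpha>\beta+4$, the distance in (ii) is $O_p(n^{-1/2})$, and $\hat F_n(E)$ is efficient for every set $E$.*

The failure in (i) is not caused by empty cells. The proof uses only cells that contain at least a power of $n$ observations. Maximum likelihood multiplies a long chain of estimated ratios, and the product becomes very large somewhere along the chain. Theorem 2(i) prevents this for the new forecast.

## Appendix

### A.1. Proof of Theorem 1

The margins $\mu$ and $\nu$ of $P$ are equivalent to $F$ on $A_0^c$ and to $G$ on $B_0^c$. Hence $P\ll\mu\otimes\nu$. Suppose that the $\sigma$-field of Section 2 had a nonatomic part of probability $p>0$. Cut it into $r$ events of probability $p/r$. Then $P$ gives mass $p$ to a union of $r$ rectangles whose $\mu\otimes\nu$-measure is $p^2/r$. This is impossible for large $r$, so the $\sigma$-field is purely atomic.

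Define $\kappa_k^0$ as in (2.2), but without requiring balance. We claim that for each $k$ there are $k'$ and $c>0$ with
$$
c\,\kappa_k^0\le\kappa_{k'}\le\kappa^0_{k'}. \tag{A.1}
$$
Consider the changes of $N$ that can be produced, with positive probability, by rearranging a sample of some size within $\mathcal I$. They form a group. Sums come from concatenating samples, and negatives come from inverse rearrangements, which preserve null sets. By (A1), the group contains every integer vector with sum zero. Rearranging $k+1$ points can produce only finitely many changes. So there are $m$ and $c>0$ such that $m$ further observations can cancel any given one of them with probability at least $c$. This gives (A.1) with $k'=k+m$.

A *path* of order $k\ge0$ from $x$ to $y$ is a tuple $(y_1,x_1,\dots,y_k,x_k)$ such that
$$
(x,y_1),\ (x_1,y_1),\ (x_1,y_2),\ \dots,\ (x_k,y_k),\ (x_k,y)\in\mathcal I .
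$$
For $k=0$ this means $(x,y)\in\mathcal I$. Let $B^k(x)$ be the set of $y$ for which these paths have positive measure. Then $B^0(x)=I_2(x)$, and Fubini's theorem gives $B^{k+1}(x)=\{y:F(I_1(y)\cap A^k(x))>0\}$, where
$$
A^k(x)=\{x':G(I_2(x')\cap B^k(x))>0\}.
$$
It follows that $\{X\in\bigcup_kA^k(x)\}$ and $\{Y\in\bigcup_kB^k(x)\}$ agree $P$-a.s. This event is therefore a union of atoms. For $t\ge1$ and a.e. $x\in A_t$ we have $G(I_2(x)\cap B_t)>0$, so $\bigcup_kB^k(x)$ contains almost all of $B_t$. We have shown:
$$
\text{for a.e. }(x,y)\in C,\text{ the paths of some order from }x\text{ to }y\text{ have positive measure.} \tag{A.2}
$$
A path rearranges $(x,y),(x_1,y_1),\dots,(x_k,y_k)$ into $\mathcal I^{k+1}$. By (A.1), $\sup_k\kappa_k>0$ a.e. on $C$.

Conversely, $\mathcal I\subset C$ a.e. So almost every tuple with a rearrangement in $\mathcal I^{k+1}$ has no onset in $A_0$, and has as many onsets in $A_t$ as delays in $B_t$ for each $t\ge1$. The same is true of $(Z_1,\dots,Z_k)$. Subtracting the counts shows that $\kappa_k=0$ a.e. outside $C$. This proves (i).

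Part (ii) follows from the convergence in Theorem 3, whose proof uses only (i).

For (iii), $\varphi$ has positive integral over some $A_t\times B_{t'}$ with $t=0$ or $t\ne t'$. Multiply $f_1$ by $M$ on $A_t$. If $t\ge1$, also divide $f_2$ by $M$ on $B_t$. Normalize $f_1$ and $f_2$, moving the constants into $f_3$. Then $f$ is unchanged a.e. on $\mathcal I$ and is multiplied by $M$ on $A_t\times B_{t'}$. Now let $M\to\infty$. ∎

### A.2. Proof of Theorem 2

Call a measurable function on $\mathcal Z^m$ *invariant* if balanced rearrangements do not change its value. Such a function stays invariant in any subset of its arguments when the others are fixed. Let $\mathcal M_m$ be the $\sigma$-field of invariant sets. Define
$$
\mathsf Sh(\mathbf z)=\sum_\pi1\{N(\pi\mathbf z)=N(\mathbf z)\}\,h(\pi\mathbf z),\qquad
D_m=\mathsf S1_{\mathcal I^m},\qquad
\mathcal R_mh=\frac{\mathsf Sh}{D_m}1\{D_m>0\}.
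$$
The function $\mathsf Sh$ is invariant, and $\mathsf S(Hh)=H\,\mathsf Sh$ for invariant $H$. Also, $\mathsf Sh$ is unchanged if the arguments $z_1,\dots,z_m$ of $h$ are permuted. With $J_n=\prod_{j=2}^n1_{\mathcal I}(z_j)$, definition (3.1) reads
$$
\hat\theta_n(\varphi)=\mathcal R_n[\varphi(z_1)J_n](Z_1,\dots,Z_n).
$$

The density of $\lambda^m$ with respect to $(F\otimes G)^m$ depends only on $N$. Substituting $\mathbf z'=\pi\mathbf z$ in each term therefore gives $\int g\,\mathsf Sh\,d\lambda^m=\int h\,\mathsf Sg\,d\lambda^m$. Take $g=H1_{\mathcal I^m}/D_m$ with $H$ invariant. We obtain the basic identity
$$
\int H\,\mathcal R_mh\,dP^m=\int H\,h\,1\{D_m>0\}\,d\lambda^m. \tag{A.3}
$$
It holds if $H$ and $h$ are nonnegative, or if $H$ is bounded and $h$ is integrable. It has three consequences.

**(R1)** $E|\mathcal R_mh|\le\int|h|\,d\lambda^m$.

**(R2)** If $h$ vanishes outside $\mathcal I^m$, then $\mathcal R_mh=E[h\mid\mathcal M_m]$.

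**(R3)** If $\int Hh\,d\lambda^m=\int Hh'\,d\lambda^m$ for all bounded invariant $H$, then $\mathcal R_mh=\mathcal R_mh'$ a.s.

*Proof of (i).* Take $H=1$ and $h=\varphi(z_1)J_n$ in (A.3). For the inequality, split $n-1$ observations into disjoint groups of size $k$. It suffices that $z$ can be rearranged with one group.

*Proof of (ii).* The statistic $H=\mathcal R_n[T1_{\mathcal I^n}]-\hat\theta_n(\varphi)$ is invariant and has mean zero for all parameter values. For each count vector $\mathbf d$, put
$$
H_{\mathbf d}=\sum_\pi\big(H1_{\mathcal I^n}1\{N=\mathbf d\}\big)\circ\pi .
$$
This function is symmetric in the onsets and, separately, in the delays. Up to a positive factor, $EH$ is a polynomial in $f_3(1),\dots,f_3(L)$ with coefficients $\int H_{\mathbf d}\,dF^ndG^n$. So these integrals vanish for all $F$ and $G$ in the model.

Replace $F$ by $(1+\sum_{i\le n}\tau_i1_{E_i})F$ and $G$ by $(1+\sum_{i\le n}\tau_i'1_{E_i'})G$, with $\tau_i,\tau_i'\ge0$. The coefficient of $\prod_i\tau_i\tau_i'$ shows that $H_{\mathbf d}$ integrates to zero over every rectangle. Hence $H_{\mathbf d}=0$ a.e. On $\mathcal I^n\cap\{N=\mathbf d\}$ we have $H_{\mathbf d}=D_nH$. Thus $\hat\theta_n(\varphi)=E[T\mid\mathcal M_n]$, and Jensen's inequality applies.

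*Proof of (iii).* For $g\in L^2(P^m)$, let $U_ng$ be the average of $g$ over all ordered $m$-tuples of distinct observations. Put $\bar g(z)=\sum_{j\le m}E[g\mid Z_j=z]$. By Hoeffding (1948),
$$
\operatorname{var}(U_ng)\le\frac mnEg^2,\qquad \sqrt n(U_ng-Eg)-\mathbb G_n\bar g\to0\ \text{ in }L^2. \tag{A.4}
$$

By (R1), it suffices to treat $\varphi=\varphi_0$ with $\|\varphi\|_k<\infty$. Put $m=k+1$ and
$$
h(z_1,\dots,z_m)=\frac{\varphi(z_1)}{\kappa_k(z_1)}\,1\{D_m>0\}\,J_m .
$$
By (2.2), $\int h(z,\cdot)\,dP^k=\varphi(z)$ a.e., and $\int h^2d\lambda^m=\|\varphi\|_k^2$. Let $b=1_{\mathcal I^m}\mathcal R_mh$. Since $h$ vanishes where $D_m=0$, identity (A.3) gives
$$
\int Hb\,d\lambda^m=\int Hh\,d\lambda^m\qquad\text{for bounded invariant }H. \tag{A.5}
$$
In particular $Eb=\theta(\varphi)$. On $\mathcal I^m$ we have $D_m\ge m!$ and $\mathsf S1\le m!^2$. The Cauchy–Schwarz inequality gives $b^2\le m!\,\mathcal R_m(h^2)$, so that
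$$
Eb^2\le m!\,\|\varphi\|_k^2. \tag{A.6}
$$

For any $g\in L^2(\lambda\otimes P^k)$, define
$$
T_n(g)=\sqrt n\,\mathcal R_n\Big[\Big\{U_{n-1}g(z_1,\cdot)-\int g(z_1,\cdot)\,dP^k\Big\}J_n\Big],
$$
where $U_{n-1}$ is computed from $z_2,\dots,z_n$. By (R1), (A.4) and $nk/(n-1)\le m$,
$$
E|T_n(g)|\le\sqrt{m\lambda(\mathcal Z)}\,\|g\|_{L^2(\lambda\otimes P^k)}. \tag{A.7}
$$
Using symmetry, then (A.5) with (R3), and then (R2), we find
$$
\mathcal R_n[U_{n-1}h(z_1,\cdot)J_n]
=\mathcal R_n[h(z_1,\dots,z_m)J_n]
=\mathcal R_n[b(z_1,\dots,z_m)J_n]
=E[U_nb\mid\mathcal M_n].
$$
This yields the exact decomposition
$$
\sqrt n\{\hat\theta_n(\varphi)-\theta(\varphi)\}=E\big[\sqrt n(U_nb-Eb)\mid\mathcal M_n\big]-T_n(h). \tag{A.8}
$$
The bound (4.1) now follows from (A.4), (A.6) and (A.7). ∎

### A.3. Proof of Theorem 3

We may assume that $\varphi\ge0$. By Theorems 1(i) and 2(i), $\hat\theta_n(\varphi1_{C^c})=0$ a.s. So we may also assume that $\varphi$ vanishes outside $C$. Apply (4.1) with $\varphi_0=\varphi1\{\varphi\le k,\ \kappa_k\ge1/k\}$. Letting $n\to\infty$ and then $k\to\infty$ proves convergence in $L^1$.

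Let $\mathcal G_n$ consist of the measurable subsets of $\mathcal Z^{\mathbb N}$ that are invariant in the first $n$ arguments. These $\sigma$-fields decrease, and $\hat\theta_n(\varphi)$ is $\mathcal G_n$-measurable. Let $H\ge0$ be bounded and $\mathcal G_{n+1}$-measurable. If $D_n>0$ and $z_{n+1}\in\mathcal I$, then $D_{n+1}>0$. Applying (A.3) twice, with the later arguments fixed, gives
$$
\begin{aligned}
E[H\hat\theta_n(\varphi)]&=\int H\varphi(z_1)1\{D_n>0\}\,d(\lambda\otimes P^{\mathbb N})\\
&\le\int H\varphi(z_1)1\{D_{n+1}>0\}\,d(\lambda\otimes P^{\mathbb N})
=E[H\hat\theta_{n+1}(\varphi)].
\end{aligned}
$$
Thus $E[\hat\theta_n(\varphi)\mid\mathcal G_{n+1}]\le\hat\theta_{n+1}(\varphi)$. The sequence is a nonnegative reverse supermartingale with means at most $\theta(\varphi)$. It therefore converges almost surely, and the limit must be the $L^1$ limit.

Uniformity follows from the usual bracketing argument, since $\hat\theta_n$ preserves order. The last assertion follows from Theorem 1(iii). ∎

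### A.4. Proof of Theorem 4

Let $\Pi$ be the orthogonal projection of $L^2(P)$ onto $\mathcal H$. We write $o_1$ for a term that tends to zero in $L^1$. By (A.4) and Lemma 1 below, the first term on the right of (A.8) is $\mathbb G_n\Pi\bar b+o_1$.

For the second term we claim that, for every $g\in L^2(\lambda|_C\otimes P^k)$,
$$
T_n(g)=\mathbb G_n\Pi\overline{g^*}+o_1,\qquad\text{where } g^*=\int g(z,\cdot)\,\lambda(dz). \tag{A.9}
$$
By (A.7), both $T_n(g)$ and $\mathbb G_n\Pi\overline{g^*}$ are linear in $g$ and bounded into $L^1$ uniformly in $n$. So it suffices to treat $g=\chi(z_1)\gamma(z_2,\dots,z_m)$, where $\chi$ is bounded and vanishes outside $C$.

For $\xi\in L^1(P^{n-1})$, put $Q_n(\xi)=\mathcal R_n[\chi(z_1)\xi(z_2,\dots,z_n)J_n]$. By (R1) and (R3),
$$
E|Q_n(\xi)|\le\theta(|\chi|)\,E|\xi|,\qquad Q_n(\xi)=Q_n\big(E[\xi\mid\mathcal M_{n-1}]\big). \tag{A.10}
$$
Hence (A.4) and Lemma 1 give $T_n(g)=Q_n(\mathbb G_{n-1}\Pi\bar\gamma)+o_1$. It remains to show that
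$$
Q_n(\mathbb G_{n-1}a)=\theta(\chi)\,\mathbb G_na+o_1\qquad\text{for }a\in\mathcal H .
$$
By (A.10), we may take $a\in\mathcal A$ with $\int a\,dP=0$. The function $S_n=n^{-1/2}\sum_{j\le n}a(z_j)$ is invariant on all of $\mathcal Z^n$, so it factors out of $\mathcal R_n$. Its first summand is $O(n^{-1/2})$. Therefore
$$
Q_n(\mathbb G_{n-1}a)=S_n\hat\theta_n(\chi)+o_1 .
$$
Put $\Delta_n=|\hat\theta_n(\chi)-\theta(\chi)|$. Then $E\Delta_n\to0$ by Theorem 3. Identity (A.3) with $H=S_n^2$ shows that $E[S_n^2\hat\theta_n(|\chi|)]$ is bounded, and hence so is $E[S_n^2\Delta_n]$. By the Cauchy–Schwarz inequality, $E[|S_n|\Delta_n]\to0$. This proves (A.9).

We have obtained (4.3) with $\psi=\Pi(\bar b-\overline{h^*})$. For $a\in\mathcal A$, take $H=\sum_{j\le m}a(z_j)$ in (A.5). This gives
$$
\int\bar b\,a\,dP=\int\varphi a\,d\lambda+\int\overline{h^*}\,a\,dP ,
$$
so $\psi$ solves (4.2).

For the functional limit theorem, (4.3) gives convergence of the finite-dimensional laws. Partition $\Phi$ according to finitely many brackets of size $\delta$. By Theorem 18.14 of van der Vaart (1998), it suffices to show that the largest oscillation within a bracket vanishes in probability as $n\to\infty$ and then $\delta\to0$. We treat the two terms of (A.8) in turn, writing $b_\varphi$ and $h_\varphi$ for $b$ and $h$.

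The map $\varphi\mapsto b_\varphi$ is linear and preserves order. By (A.6), the class $\{b_\varphi:\varphi\in\Phi\}$ has a finite bracketing integral in $L^2(P^m)$ and a square integrable envelope. The statistic $U_nb_\varphi$ is an average of means of $\lfloor n/m\rfloor$ independent terms. By Jensen's inequality, the expected oscillation of the first term is at most a constant times that of the empirical process of this class. The bracketing maximal inequality (van der Vaart, 1998, Lemma 19.34) shows that it vanishes in the required limit.

For the second term, write $T_n(h_\varphi)=\mathcal R_n[\varphi(z_1)\xi_nJ_n]$, where $\xi_n$ does not depend on $\varphi$ and vanishes if $\kappa_k(z_1)=0$. By (A.4), $\int\xi_n^2\,dP^{n-1}\le m/\kappa_k(z_1)$. If $\varphi$ and $\varphi'$ lie in a bracket $[\varphi_-,\varphi_+]$, then
$$
|T_n(h_\varphi)-T_n(h_{\varphi'})|^2\le\hat\theta_n\big((\varphi_+-\varphi_-)^2/\kappa_k\big)\;\mathcal R_n[\kappa_k(z_1)\xi_n^2J_n].
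$$
By Theorem 3, the first factor converges a.s. to a limit of at most $\delta^2$. The second factor is the same for all brackets and has mean at most $m\lambda(\mathcal Z)$. This completes the proof, given the following two lemmas. ∎

**Lemma 1.** *For every $g\in L^2(P)$, $\;E[\mathbb G_ng\mid\mathcal M_n]-\mathbb G_n\Pi g\to0$ in $L^2$.*

*Proof.* Both terms are linear contractions of $g$. So the functions for which the claim holds form a closed subspace. It contains $\mathcal A$, because $\sum_ja(z_j)$ is invariant, and hence it contains $\mathcal H$.

Let $\mathcal N$ be the set of all $\bar q$ with $q\in L^2(P^m)$ for some $m$ and $E[q\mid\mathcal M_m]=0$. For such $q$ we have $E[U_nq\mid\mathcal M_n]=0$. By (A.4), $E[\mathbb G_n\bar q\mid\mathcal M_n]\to0$ in $L^2$. Also,
$$
\int\bar q\,g\,dP=E\Big[q\sum_{j\le m}g(Z_j)\Big]. \tag{A.11}
$$
Taking $g\in\mathcal A$ shows that $\Pi\bar q=0$. So the claim holds on $\mathcal N$.

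It remains to prove that $\mathcal N^\perp\subset\mathcal H$. If $g\perp\mathcal N$, then (A.11) shows that $\sum_{j\le m}g(Z_j)$ equals an invariant function a.s., for every $m$. Lemma 2 now applies. ∎

The next proof uses the classical characterization of additive functions by sums around cycles; compare Borwein and Lewis (1992).

**Lemma 2.** *Let $g\in L^2(P)$. Suppose that, for every $m$, the sum $\sum_{j\le m}g(z_j)$ equals an invariant function a.e. on $\mathcal I^m$. Then $g\in\mathcal H$.*

*Proof.* We first remove the seasons. Consider rearrangements $\mathbf z\mapsto\pi\mathbf z$ and $\mathbf z'\mapsto\pi'\mathbf z'$, of any lengths, that stay within $\mathcal I$ and change $N$ by the same vector $\mathbf d$. Then $(\mathbf z,\pi'\mathbf z')\mapsto(\pi\mathbf z,\mathbf z')$ is balanced. So the two rearrangements change the sum of $g$ by the same amount, for a.e. such $(\mathbf z,\mathbf z')$. By Fubini's theorem this amount is a.e. a constant $c(\mathbf d)$.

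Concatenation shows that $c$ is additive on the group considered in Section A.1. Hence $c(\mathbf d)=\sum_lw(l)d_l$ for some $w$. After replacing $g$ by $g-w\circ s$, the sum of $g$ is a.e. unchanged by all rearrangements within $\mathcal I$.

A closed path consists of two pairings of the same onsets and delays. So the alternating sum of $g$ around it vanishes a.e. To a path from $x$ to $y$ assign the value
$$
g(x,y_1)-g(x_1,y_1)+g(x_1,y_2)-\dots+g(x_k,y).
$$
Two paths from $x$ to $y$ form a closed path, so their values agree a.e. By (A.2) and Fubini's theorem, the common value defines a measurable function $\tilde g$ on $C$, and $\tilde g=g$ a.e. on $\mathcal I$. Joining four paths gives
$$
\tilde g(x,y)-\tilde g(x',y)+\tilde g(x',y')-\tilde g(x,y')=0
$$
for a.e. $x,x'\in A_t$ and $y,y'\in B_t$. Fix a suitable $(x',y')$ for each $t\ge1$. We obtain finite measurable functions $u$ and $v$ with $g(x,y)=u(x)+v(y)$ a.e. on $\mathcal I$.

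These components need not be integrable. Let $\tau_M$ be truncation to $[-M,M]$. It is odd and 1-Lipschitz, so $|\tau_M(u)+\tau_M(v)|\le|u+v|$. By dominated convergence, $\tau_M(u)+\tau_M(v)\to g$ in $L^2(P)$. ∎

### A.5. Proof of Theorem 5

By (A.1), it is enough to bound $\kappa_k^0$ from below.

(i) Any two points of $\mathcal I$ are joined within $\mathcal I$ by a polygon with sides parallel to the axes. So there is a path from every $x$ to every $y$. The paths of a given order form an open set, and thus $\sup_k\kappa_k^0>0$ everywhere. By Fatou's lemma, each $\kappa_k^0$ is lower semicontinuous. The increasing open sets $\{\kappa_k^0>1/k\}$ therefore cover $(0,1)^2$, and any compact set lies in one of them.

(ii) Let $\delta>0$ be a lower bound for the measures of the sections. Choose $k$ and $\varepsilon>0$ with $(F\otimes G)\{\kappa_k^0<\varepsilon\}\le\delta^4/2$. Fix $(x,y)$, and consider the pairs $(x_1,y_1),(x_2,y_2)\in\mathcal I$ for which $(x,y_1),(x_2,y)\in\mathcal I$. They have $(F\otimes G)^2$-measure at least $\delta^4$. On a subset of measure at least $\delta^4/2$ we also have $\kappa_k^0(x_1,y_2)\ge\varepsilon$. The points $(x,y),(x_1,y_1),(x_2,y_2)$ can be rearranged into $(x,y_1),(x_2,y),(x_1,y_2)$. Hence
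$$
\kappa^0_{k+2}(x,y)\ge(\min f_3)^2\,\varepsilon\,\delta^4/2 .
$$

(iii) If $x+y>1$, then $I_1(y)\times I_2(x)\subset\mathcal I$. Therefore
$$
\kappa_1^0(x,y)\ge(\min f_3)\,F(I_1(y))\,G(I_2(x)),
$$
and (4.4) implies (A2). By Theorem 4, (A2) implies $V(\varphi)<\infty$.

Finally, suppose that $V(\varphi)<\infty$, and write $q(x)=G(I_2(x))$. Taking $a=u(x)$ in (4.2) shows that $E[\psi_\varphi\mid X=x]$ is at least a positive constant times $\{1-q(x)\}/q(x)$. The density of $X$ with respect to $F$ is at least $(\min f_3)\,q$. Since $\psi_\varphi\in L^2(P)$, it follows that $\int(1-q)^2/q\,dF<\infty$, and hence $\int dF/q<\infty$. The second integral in (4.4) is treated in the same way. ∎

### A.6. Proof of Theorem 6

Let $N_j^0$ and $N_j^1$ be the counts in the cells $(j,j)$ and $(j+1,j)$. Put $M_j=N_j^0+N_j^1$ and $\gamma=\alpha+\beta>2$. Then $M_j$ is binomial with mean of order $nj^{-\gamma}$. Given all the $M_j$, the $N_j^1$ are independent and binomial with success probabilities
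$$
p_j=\frac{f_1(j+1)}{f_1(j)+f_1(j+1)}=\frac12+O(1/j).
$$
These lie in a compact subinterval of $(0,1)$.

(i) Put $r=\lceil n^{1/(\gamma+1)}\log n\rceil$, $\hat p_j=N_j^1/M_j$ and $\epsilon_j=\hat p_j-p_j$. Note that $nr^{-\gamma}\asymp r/(\log n)^{\gamma+1}$. By exponential bounds for the binomial law, with probability tending to one,
$$
M_j\asymp nj^{-\gamma}\quad\text{and}\quad|\epsilon_j|\le r^{-2/5}\qquad\text{for all }j\le r .
$$
The second derivative of the logit at $p_j$ is $O(1/j)$. Hence
$$
\operatorname{logit}\hat p_j=\operatorname{logit}p_j+\eta_j+O(\epsilon_j^2/j+|\epsilon_j|^3),\qquad \eta_j=\frac{\epsilon_j}{p_j(1-p_j)} ,
$$
and the absolute remainders have sum $o_p(1)$ over $j\le r$.

Given the $M_j$, the $\eta_j$ are independent and centered. Their total variance is $v_n\asymp\sum_{j\le r}M_j^{-1}\asymp(\log n)^{\gamma+1}$. Their fourth moments have sum $O(\sum_{j\le r}M_j^{-2})=o(1)$, so Lindeberg's condition holds. By the invariance principle for triangular arrays (Prokhorov, 1956), $v_n^{-1/2}\max_{j\le r}\sum_{i\le j}\eta_i$ converges in law to the maximum of a Brownian motion on $[0,1]$. This limit is a.s. positive. On the other hand, uniformly in $j\le r$,
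$$
\sum_{i\le j}\operatorname{logit}p_i=-\alpha\log(j+1)=o(v_n^{1/2}).
$$

Define $\tilde p_j$ from $\tilde F_n$ as $p_j$ is defined from $F$. Then $\ell_n(\tilde F_n)=\prod_j\tilde p_j^{N_j^1}(1-\tilde p_j)^{N_j^0}$. Any finite collection of these probabilities can be chosen freely in $(0,1)$. So $\sup\ell_n$ is the product of the separate suprema. By the assumption and Pinsker's inequality, $\sum_{j\le r}M_j(\tilde p_j-\hat p_j)^2=o_p(1)$. The Cauchy–Schwarz inequality then gives
$$
\sum_{j\le r}|\operatorname{logit}\tilde p_j-\operatorname{logit}\hat p_j|=o_p(v_n^{1/2}).
$$
Combining these facts,
$$
\max_{j\le r}\log\frac{\tilde F_n\{j+1\}}{\tilde F_n\{1\}}=\max_{j\le r}\sum_{i\le j}\operatorname{logit}\tilde p_i\to\infty
$$
in probability. So $\tilde F_n\{1\}\to0$. For fixed $j$ we have $\tilde F_n\{j\}/\tilde F_n\{1\}\to j^{-\alpha}$ in probability, and (i) follows.

(ii) This follows from Theorem 3 and Scheffé's lemma.

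(iii) Let $\varphi_j$ be the indicator of the cell $(j,1)$. A table supported on $\mathcal I$ is determined by its margins. For fixed margins, the number of permutations that give a table is inversely proportional to the product of the factorials of its entries. To place one point in $(j,1)$, $j\ge3$, one must lower $N_1^1,\dots,N_{j-1}^1$ by one and raise $N_2^0,\dots,N_{j-1}^0$ by one. Hence, for $j\ge2$,
$$
\hat\theta_n(\varphi_j)=\frac{N_1^1}{n}\prod_{i=2}^{j-1}\frac{N_i^1}{N_i^0+1}=\theta(\varphi_j)\prod_{i=1}^{j-1}\zeta_i .
$$
Here $\zeta_1=N_1^1/EN_1^1$, and $\zeta_i=N_i^1/\{\rho_i(N_i^0+1)\}$ with $\rho_i=p_i/(1-p_i)$ for $i\ge2$.

Given the $M_i$, the $\zeta_i$ are independent. For $i\ge2$, the conditional mean of $\zeta_i$ is $1-p_i^{M_i}\le1$. Also, conditionally,
$$
E(N_i^1-\rho_iN_i^0)^2=\rho_iM_i,\qquad E(N_i^0+1)^{-2}\le\frac{2}{(1-p_i)^2(M_i+1)^2}.
$$
The Cauchy–Schwarz inequality gives $E|\zeta_i-1|\le c\,E(M_i+1)^{-1/2}\le c'\,i^{\gamma/2}n^{-1/2}$. The last bound also holds for $i=1$. From $\prod_i\zeta_i-1=\sum_i(\zeta_i-1)\prod_{l>i}\zeta_l$ we get
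$$
\sqrt n\,E|\hat\theta_n(\varphi_j)-\theta(\varphi_j)|\le c''j^{1+(\beta-\alpha)/2}. \tag{A.12}
$$
This holds for $j=1$ too, since $\hat\theta_n(\varphi_1)=N_1^0/n$. The right side is summable when $\alpha>\beta+4$, which gives the rate.

Each $\varphi_j$ satisfies (A2). Letting $n\to\infty$ in (A.12) and using (4.3) shows that the standard deviations of the $\psi_{\varphi_j}$ are summable. By dominated convergence, (4.2) and (4.3) hold for $\varphi=\sum_{j\in E}\varphi_j$, with $\psi_\varphi=\sum_{j\in E}\psi_{\varphi_j}$. The numerator and denominator of (3.3) are thus efficient, and by the delta method so is their ratio. ∎
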